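# No complete set of local integrals of motion in bond-disordered spin chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many-body localization (MBL) is commonly defined through a complete set of local integrals of motion (LIOMs). In this work, we prove that the bond-disordered spin-1/2 XXZ chain with anisotropy $|\Delta|\le1$ has no such set at any disorder strength: the operator-norm tails of a complete set cannot even be square summable. We also prove that a response of size $e^{-o(r)}$ crosses $r$ sites in time $e^{o(r)}$, which violates the standard logarithmic light cone. The proofs replace renormalization by correlation inequalities and use no small parameter. They apply directly to the nearest-neighbor model of positionally disordered Rydberg atoms.

*Introduction.* Strong disorder can prevent an isolated quantum system from thermalizing [1]. The standard description of this effect labels every eigenstate by commuting quasilocal operators, the LIOMs [2]. Exponentially localized LIOMs imply an area law, exponential clustering and a logarithmic light cone [3]. In chains with random fields, LIOMs have been constructed under an assumption on level statistics [4,5], and unconditionally for an Ising chain with heavy-tailed weak links [5].

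Much less is known when only the bonds are random. Aramthottil, Sierant, Lewenstein and Zakrzewski [6] studied the random-bond XXZ chain with the real space renormalization group for excited states (RSRG-X). They argued from the branch dependence of the decimations that no complete set of LIOMs exists. That argument is approximate, assumes strong disorder, and examines only the operators that RSRG-X generates. Schemes that retain composite spins [7,8] are also approximate. They predict a localized spin glass in the middle of the spectrum [7] and critical random-singlet states [9] at its edges.

General symmetry arguments do not decide the question. The obstruction for non-Abelian symmetries [10] and the disordered Lieb–Schultz–Mattis constraints [11] both allow spontaneous symmetry breaking, which is what a spin glass exhibits.

Here we prove the claim of Ref. [6] and extend it to every disorder strength, to LIOMs with slow power-law tails, and to symmetry-breaking LIOM structures. We also show that one eigenstate violates both the area law and exponential clustering, and that the light cone is not logarithmic.

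*The model.* We consider the open chain of an even number $M$ of spins,

$$H=\sum_{c=1}^{M-1}J_c\left(s^x_cs^x_{c+1}+s^y_cs^y_{c+1}+\Delta s^z_cs^z_{c+1}\right),\qquad|\Delta|\le1, \tag{1}$$

where $s=\sigma/2$. The couplings come from one of two ensembles.

- **(I)** The $J_c>0$ are independent and identically distributed, with an arbitrary probability density.
- **(R)** $J_c=(W^{-1}+Mu_c)^{-\alpha}$, where the $u_c$ are the spacings of $M$ independent uniform points in $[0,1]$, $\alpha>0$ and $0<W\le\infty$.

Up to the unit of energy, (R) is the Rydberg ensemble of Ref. [6], where $\alpha=6$ and $\Delta=-0.73$. We write $\mathbb E$ for the disorder average. To *cut* a bond means to set its coupling to zero.

*Mapping to a ferromagnet.* Define $a_c=\sigma^x_c\sigma^x_{c+1}$ and $b_c=\sigma^y_c\sigma^y_{c+1}$, so that $a_cb_c=-\sigma^z_c\sigma^z_{c+1}$, and let

$$H_F=-\tfrac14\sum_cJ_c\,(a_c+b_c+|\Delta|a_cb_c). \tag{2}$$

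For $\Delta\le0$ we have $H_F=-H$. For $\Delta>0$, $H_F$ is obtained from $H$ by rotating every second spin by $\pi$ about the $z$ axis. Neither operation affects locality or $s^z_i$.

The $M$ commuting operators

$$\mu_k=\sigma^x_1\cdots\sigma^x_{2k-1},\qquad\mu'_k=\sigma^y_{2k}\cdots\sigma^y_M,\qquad k=1,\dots,M/2,$$

label a basis. On even bonds, $a_{2k}=\mu_k\mu_{k+1}$ and $b_{2k}=\mu'_k\mu'_{k+1}$. On odd bonds, $b_{2k-1}$ flips only $\mu_k$ and $a_{2k-1}$ flips only $\mu'_k$. These flips commute, so their matrix elements can be chosen nonnegative. Thus $H_F$ is a ferromagnetic quantum Ashkin–Teller chain [12].

By the Perron–Frobenius theorem, $H_F$ has a unique ground state $\Omega$, with positive components. It is invariant under

$$U^x=\prod_i\sigma_i^x=a_1a_3\cdots a_{M-1},\qquad U^y=\prod_i\sigma_i^y=b_1b_3\cdots b_{M-1}.$$

It therefore has zero magnetization. For $\Delta=-0.73$, $\Omega$ is the *highest* eigenstate of $H$.

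*Eigenstates and eigenvalues.* Let $h_c=\sum_{i\le c}s^z_i$, and let $p_c$ be the probability of the most likely value of $h_c$ in $\Omega$. Let $q=\langle\Omega|\sigma^x_1\sigma^x_M|\Omega\rangle$, and let $g$ be the lowest excitation energy of $H_F$ in the sector $U^y=-1$.

**Theorem 1.** (a) In both ensembles,

$$\lim_{M\to\infty}\frac1{M-1}\sum_{c=1}^{M-1}\mathbb E\,p_c=0. \tag{3}$$

(b) In ensemble (R), and in ensemble (I) if $\mathbb E|\ln J_c|<\infty$,

$$\mathbb E\ln(1/q)=o(M),\qquad\mathbb E\max\{0,\ln(1/g)\}=o(M). \tag{4}$$

The same bounds hold with $o(r)$ for a segment of even length $r$ cut out of the chain, uniformly in its position and in $M$.

The proof is in the Supplemental Material. It uses Griffiths inequalities [13] and an Aizenman–Wehr argument [14] to exclude dimerization and Néel order. Bounded fluctuations of $h_c$ would nevertheless force a period of two sites, by the mechanism of Ref. [15].

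The reduced density matrix of sites $1,\dots,c$ commutes with $h_c$, so its largest eigenvalue is at most $p_c$. Hence the entanglement entropy obeys $\mathcal S\ge-\log_2p_c$, and it diverges at all but a vanishing fraction of cuts.

*Absence of LIOMs.* We call a family of mutually commuting Hermitian operators $\tau_k$ a *complete set* if:

1. $\tau_k^2=1$ and $[\tau_k,H]=0$;
2. each $\tau_k$ is attached to a site, with at most $d$ per site;
3. every joint eigenspace has dimension at most $D$.

The constants $d$ and $D$ do not depend on $M$. The usual LIOMs have $d=D=1$, and the domain-wall variables of a spin glass have $D=2$. An operator with a bounded number of eigenvalues, such as the pair operators of Ref. [6], is included through its spectral projectors. The $\tau_k$ may depend on the whole realization, and no symmetry is assumed for them.

Let $\eta_k(c)\le1$ be the operator-norm distance from $\tau_k$ to the nearest operator supported on one side of bond $c$. If $\tau_k$ is attached to the $r$th site from that bond, then $\eta_k(c)$ is at most the norm of its tail at distance $r$.

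**Theorem 2.** In either ensemble, suppose that for infinitely many $M$ there are complete sets with $\mathbb E\,\eta_k(c)^2\le F(r)$ for all $k$ and $c$, where $F$ does not depend on $M$. Then $\sum_rF(r)=\infty$.

*Proof.* Since $\Omega$ is nondegenerate, it is a joint eigenvector. Choose signs so that $\tau_k\Omega=\Omega$, and put $Q_k=(1-\tau_k)/2$ and $\Omega_\theta=e^{i\theta h_c}\Omega$.

The total magnetization vanishes, so also $\Omega_\theta=\exp(-i\theta\sum_{i>c}s_i^z)\Omega$. Thus $\Omega_\theta=V\Omega$, where the unitary $V$ can be supported on either side of the bond. Choose the side opposite to the best approximant of $\tau_k$. Then

$$\|Q_k\Omega_\theta\|=\tfrac12\|[V,\tau_k]\Omega\|\le\eta_k(c).$$

Let $N$ be any set of indices. The projector $P=\prod_{k\notin N}(1-Q_k)$ has rank at most $2^{|N|}D$, and $1-P\le\sum_{k\notin N}Q_k$.

Let $\rho$ be the average of $|\Omega_\theta\rangle\langle\Omega_\theta|$ over $\theta\in[0,2\pi]$. Its nonzero eigenvalues are the probabilities of the values of $h_c$, so $\operatorname{tr}\rho P\le2^{|N|}Dp_c$. Therefore

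$$\sum_{k\notin N}\eta_k(c)^2\ \ge\ 1-2^{|N|}D\,p_c. \tag{5}$$

Take for $N$ the operators attached to the $R$ nearest sites on each side of the bond. Average over $c$ and the disorder, and let $M\to\infty$. By Eq. (3), $2d\sum_{r>R}F(r)\ge1$ for every $R$, so the series diverges. ∎

Theorem 2 excludes tails $r^{-a}$ for every $a>1/2$. It also excludes tails $Ce^{-r/\xi}$ with a random prefactor satisfying $\mathrm{Prob}(\ln C>x)=O(x^{-k})$, $k>1$. In the hierarchy of Ref. [5], this leaves only the classes with $k\le1$. The threshold is the one suggested by random-singlet theory, which predicts $F(r)\sim1/r$ at $\Delta=0$ [9].

The theorem also constrains the infinite-temperature norm $\|O\|_2^2=2^{-M}\operatorname{tr}O^\dagger O$. Let $\tau_k^{(r)}$ be the normalized partial trace of $\tau_k$ onto the sites within distance $r$ of its own site.

**Corollary.** If complete sets satisfy $\mathbb E\|\tau_k-\tau_k^{(r)}\|_2\le Ce^{-r/\xi}$ uniformly in $k$ and $M$, then $\xi\ge1/\ln2$.

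*Proof.* The difference $\tau_k^{(r+1)}-\tau_k^{(r)}$ acts on at most $2r+3$ sites. Its mean operator norm is therefore at most $2^{r+3/2}Ce^{-r/\xi}$. If $\xi<1/\ln2$, summing these differences gives an exponentially decaying $F$, contrary to Theorem 2. ∎

So this localization length cannot shrink to zero, however strong the disorder.

*Probing the light cone with time dynamics.* The logarithmic light cone is the bound

$$\|[A(t),B]\|\le C(1+|t|)^pe^{-r/\xi} \tag{6}$$

for local operators of unit norm at distance $r$ [3]. Let $\mathcal K_i(r,T)$ be the maximum of its left side over $|t|\le T$, over $A$ on the two sites of bond $i$, and over $B$ on the two sites of bond $i+r$.

**Theorem 3.** Under the assumptions of Theorem 1(b), fix $\epsilon>0$. With probability tending to one as $M\to\infty$, there is a time $t\le e^{\epsilon M}$ at which

$$\left|\langle\Omega|[\sigma^x_1(t),\sigma^x_M]|\Omega\rangle\right|\ge e^{-\epsilon M}. \tag{7}$$

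Moreover, $\mathcal K_i(r,e^{\epsilon r})\ge e^{-\epsilon r}$ with probability tending to one as $r\to\infty$ through even values, uniformly in $i$ and $M$. In particular, Eq. (6) fails for all $C$, $p$ and $\xi$.

*Proof.* We relate correlations to commutators as in Ref. [16]. Choose eigenvectors $|n\rangle$ of $H_F$ that are real in the $\sigma^z$ basis, with excitation energies $E_n$. Put $w_n=\langle\Omega|\sigma^x_1|n\rangle\langle n|\sigma^x_M|\Omega\rangle$. Then $\sum_n w_n=q$ and $\sum_n|w_n|\le1$. Also $E_n\ge g$ whenever $w_n\ne0$, because $\sigma_1^x\Omega$ has $U^y=-1$.

The left side of Eq. (7) equals $2|f(t)|$, where $f(t)=\sum_nw_n\sin E_nt$. We have $|\int_0^xu^{-1}\sin u\,du-\pi/2|\le2/x$. For $T=4/(gq)$ this gives

$$\int_0^Tf(t)\frac{dt}t\ge\frac\pi2q-\frac2{gT}\ge q.$$

Since $\|[H,\sigma_1^x]\|\le J_1$, we also have $|f(t)|\le J_1t$. Times below $q/(2J_1)$ thus contribute at most $q/2$, and

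$$\max_{0\le t\le T}2|f(t)|\ge\frac q{\ln[8J_1/(gq^2)]}.$$

Equation (4) and Markov's inequality now give Eq. (7).

For the bulk statement we use the stability of commutator bounds under local perturbations (compare Ref. [17]). Add to $H$ a term $v$ on bond $i$. The perturbed evolution of $A$ is $V^\dagger A(t)V$, where $i\dot V=v(t)V$ and $V(0)=1$. Hence $\|[V,B]\|\le T\|v\|\mathcal K_i$, and $\mathcal K_i$ grows by at most a factor $1+2T\|v\|$. The same holds for bond $i+r$.

Cutting both bonds therefore multiplies $\mathcal K_i$ by at most $(1+2TJ_i)(1+2TJ_{i+r})$. Applying Eq. (7) to the isolated segment, with $\epsilon/4$ in place of $\epsilon$, proves the claim. ∎

The quantity in Eq. (7) is the linear response of one end spin to a pulse at the other end. It also bounds the out-of-time-order correlator. A Gibbs state $\rho\propto e^{-\beta H_F}$, $\beta\ge0$, with entropy $S$ gives $\Omega$ a weight of at least $e^{-S}$. At the time $t$ of Eq. (7), therefore,

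$$\operatorname{tr}\rho\,\big|[\sigma^x_1(t),\sigma^x_M]\big|^2\ge e^{-S-2\epsilon M}.$$

The decay rate per site is thus at most the entropy density, which is $\ln2$ at infinite temperature.

*Generalization.* Equation (5) holds for every nondegenerate eigenstate of every chain that conserves magnetization. Unbounded magnetization fluctuations in one eigenstate, in the sense of Eq. (3), are therefore a general obstruction to LIOMs.

All proofs apply unchanged to independent, identically distributed anisotropies $\Delta_c$, independent of the couplings, that lie all in $[0,1]$ or all in $[-1,0]$. They do not cover longer-range exchange, or $|\Delta|>1$, where Néel order is possible.

*Conclusion.* The bond-disordered XXZ chain with $|\Delta|\le1$ is not fully many-body localized at any disorder strength. In contrast to the random-field Ising chain of Ref. [5], arbitrarily heavy-tailed weak links do not restore a complete set of LIOMs.

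The obstruction comes from atypical eigenstates. It does not imply thermalization, and it is compatible with an area law for most eigenstates and with the mid-spectrum phenomenology of Ref. [6]. Two questions remain open. Our $o(M)$ bounds have no explicit rate, whereas random-singlet theory predicts $\sqrt M$. Theorem 3 also does not decide the weaker light-cone condition of Ref. [5], which allows power-law decay outside the cone.

## Supplemental Material

### Brief overview

Section S-I derives the correlation inequalities. Section S-II shows that local expectations are insensitive to distant couplings. Section S-III excludes long-range order in the infinite chain. Sections S-IV and S-V prove the two parts of Theorem 1.

We work in ensemble (I), with couplings indexed by $\mathbb Z$, and pass to (R) at the end of each proof. For this we write $u_c=e_c/(e_0+\dots+e_M)$, with independent exponential variables $e_j$. The spacings are exchangeable, and any fixed number of the $Mu_c$ converge in total variation to independent exponentials. Hence fixed windows of (R) converge in total variation to an ensemble of type (I), uniformly in position. Also, $\mathbb E(\ln J_c)^2$ is bounded in $M$.

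### S-I. Correlation inequalities

A *word* is a product of operators $a_c$ and $b_c$. It is *even* if all its bonds are even, and *odd* if they are all odd. Up to a sign, every word is an even word times an odd word. Put

$$\kappa_c=\frac{J_c}{20(1+J_{c-1}+J_c+J_{c+1})},$$

with missing couplings set to zero.

**Lemma 1.** Consider the Gibbs state of $H_F$ on any finite chain, with nonnegative couplings and $\beta\ge1$. Let $A,A'$ be words of one parity and $B$ a word of the other.

(i) $\langle A\rangle\ge0$ and $\langle AA'\rangle\ge\langle A\rangle\langle A'\rangle$. Moreover, $\langle A\rangle$ is nondecreasing in the couplings of its own parity and nonincreasing in the others.

(ii) $|\langle AB\rangle|\le\langle A\rangle$.

(iii) Let $P=A'$ or $P=B$, and let $\partial$ be the derivative in any one coupling. Then

$$\langle P\rangle\,|\partial\langle AP\rangle|\le|\partial\langle A\rangle|+|\partial\langle P\rangle|.$$

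(iv) $\langle\prod_{c\in X}a_cb_c\rangle\le\langle\prod_{c\in X}a_c\rangle$ for any set $X$ of bonds of one parity.

(v) $\langle a_c\rangle=\langle b_c\rangle\ge\kappa_c$.

Statement (i) remains true if projectors $(1+a_c)(1+b_c)/4$, on bonds of the parity opposite to $A$, are inserted in the trace at nonzero imaginary times. Each insertion can only lower $\langle A\rangle$.

Part (i) consists of the Griffiths inequalities [13]. Part (iii) adapts an inequality of Lebowitz [18], and (iv) follows Ref. [19].

*Proof.* By adding uncoupled spins at the ends and relabeling, we may assume that the chain has even length and that $A$ is even. Apply the Trotter formula, with step $\varepsilon$, in the $(\mu,\mu')$ basis.

Even bonds give ferromagnetic equal-time couplings proportional to $J_c$. The factor $e^{\varepsilon J_cb_c/4}$, with $c=2k-1$, couples $\mu_k$ to its next time slice with $e^{-2K}=\tanh(\varepsilon J_c/4)$. It couples all other spins rigidly, meaning $K\to\infty$. The factor for $a_c$ does the same with $\mu'_k$. The factor for $a_cb_c$ couples $\mu_k$ with $e^{-2K}=\tanh(\varepsilon|\Delta|J_c/4)$ and couples $\mu_k\mu_k'$ rigidly.

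We obtain a classical weight $\exp\sum_XK_X\mu_X$, where each $\mu_X$ is a product of Ising spins and $K_X\ge0$. Raising an even $J_c$ raises some $K_X$, and raising an odd $J_c$ lowers some. To insert an operator, add a rigid time layer. Inserting $B$ reverses the signs of some couplings in that layer. Inserting a projector sets some of them to zero.

The sum $\sum_\mu\mu_A\exp\sum_XK_X\mu_X$ is a power series in the $K_X$ with nonnegative coefficients. It is therefore nonnegative, and reversing signs cannot increase its modulus. This proves $\langle A\rangle\ge0$ and (ii).

Next, take two copies of the classical system and write the second configuration as $t\mu$. If $P=B$, let $\tilde K$ be the sign-reversed couplings and put $A'=1$. Otherwise let $\tilde K=K$. With $Z$ the partition function and $\partial_S=\partial/\partial K_S$ for an unreversed coupling,

$$Z^2\big(\langle P\rangle\partial_S\langle AP\rangle-\langle AP\rangle\partial_S\langle P\rangle\big)=\sum_tt_{A'}(1-t_S)\sum_\mu\mu_A\mu_S\,e^{\sum_X\tilde K_X(1+t_X)\mu_X}.$$

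For $P=1$ the right side is nonnegative. Thus $\partial_S\langle A\rangle=\langle\mu_A\mu_S\rangle-\langle\mu_A\rangle\langle\mu_S\rangle\ge0$, which proves (i) and the claim about projectors.

For general $P$, the modulus of the right side is at most its value for $P=1$. All $K_S$ that depend on a given $J_c$ move in the same direction, so

$$\big|\langle P\rangle\partial\langle AP\rangle-\langle AP\rangle\partial\langle P\rangle\big|\le|\partial\langle A\rangle|.$$

This gives (iii). Derivatives pass to the Trotter limit, since it converges locally uniformly for complex couplings.

For (iv), use the basis in which each $\sigma_i^y$ is diagonal and each $\sigma_i^x$ is a positive flip. Since $|\Delta|\le1$, the matrix $a_c(1+|\Delta|b_c)$ has nonnegative entries, and hence so does $e^{-\beta H_F}$. The diagonal signs $\prod b_c$ can only reduce the trace.

For (v) we first derive a general bound. Cut two bonds of the parity of $A$, isolating a window $w$ that contains $A$. Let $\Phi$ be the unique state of $w$ with $a_c=b_c=1$ on all bonds of the opposite parity. Inserting these projectors at times $\pm\beta_0/2$, with $\beta_0\le\beta$, gives

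$$\langle A\rangle\ge\langle A\rangle_{w,\beta_0}:=\frac{\langle\Phi|e^{-\beta_0H_w/2}Ae^{-\beta_0H_w/2}|\Phi\rangle}{\langle\Phi|e^{-\beta_0H_w}|\Phi\rangle}, \tag{S.1}$$

where $H_w$ is $H_F$ restricted to $w$. By the same argument, the right side is nondecreasing in $w$ and $\beta_0$.

Take $A=a_c$, the four-site window around it, and $\beta_0=(1+J_{c-1}+J_c+J_{c+1})^{-1}$. The denominator is at most $e^{3/4}$. In the orthonormal basis $\Phi,a_c\Phi,b_c\Phi,a_cb_c\Phi$ of an invariant subspace, the two outer bonds are diagonal, and

$$e^{-\beta_0H_w/2}\ge e^{-3/8}(1+\beta_0J_ca_c/8)$$

entrywise. The ratio is therefore at least $e^{-3/2}\beta_0J_c/4\ge\kappa_c$. Finally, a global rotation by $\pi/2$ about $z$ exchanges $a_c$ and $b_c$. ∎

From now on, $\langle\cdot\rangle$ denotes the limit $\beta\to\infty$ unless stated otherwise.

### S-II. Insensitivity to distant couplings

Let $f_R(c)$ be the value of $\langle a_c\rangle$ after cutting bonds $c\pm R$. By Lemma 1(i), $f_{2R}$ is nondecreasing in $R$ and $f_{2R+1}$ is nonincreasing. Every chain with the same couplings within distance $2R$ of $c$ satisfies

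$$f_{2R}(c)\le\langle a_c\rangle\le f_{2R+1}(c). \tag{S.2}$$

Put $\delta_R(c)=f_{2R+1}(c)-f_{2R}(c)$ and $\delta(c)=\lim_R\delta_R(c)$.

**Lemma 2.** $\delta(c)=0$ almost surely.

*Proof.* For even $n$, let $\mathcal E$ be the ground energy of sites $1,\dots,n$ minus that of sites $2,\dots,n-1$. Then $|\mathcal E|\le J_1+J_{n-1}$. The first chain is bounded by even cuts and the second by odd cuts. The Hellmann–Feynman theorem and Lemma 1(i) therefore give

$$(-1)^c\,\partial\mathcal E/\partial J_c\ge\delta(c)/4,\qquad2\le c\le n-2.$$

Choose a bounded, strictly increasing function $\phi$ with $\mathbb E\phi(J_c)=0$ and $\mathbb E\phi(J_c)^2=1$. Let $J'_c$ be an independent copy of $J_c$, and define

$$\Psi_c=[\phi(J_c)-\phi(J'_c)]\int_{J'_c}^{J_c}\delta(c)\big|_{J_c=x}\,dx\ \ge0.$$

The law of $\Psi_c$ does not depend on $c$. Let $\chi$ be the indicator of $J_1+J_{n-1}\le L$. Symmetrizing in $J_c$ and $J'_c$ gives

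$$(-1)^c\,\mathbb E[\chi\mathcal E\phi(J_c)]\ge\tfrac18\mathbb E[\chi\Psi_c].$$

Suppose that $\mathbb E\min(\Psi_c,1)=2\zeta>0$. Choose $L$ so that $\mathrm{Prob}(\chi=0)\le\zeta$. Then $\mathbb E[\chi\Psi_c]\ge\zeta$. The variables $\phi(J_c)$ are orthonormal, so Bessel's inequality gives $(n-3)(\zeta/8)^2\le L^2$. This fails for large $n$.

Hence $\Psi_c=0$ almost surely. For almost every choice of the other couplings, $\delta(c)$ then vanishes for Lebesgue-almost every $J_c$ in the convex hull of its support. Since $J_c$ has a density, the lemma follows. ∎

**Lemma 3.** Let $P$ be a word whose factors sit on bonds $c_1,\dots,c_n$, and let $R\ge1$. Cutting a bond at distance greater than $2R$ from all of them changes $\langle P\rangle$ by at most

$$\epsilon_R(P)=\sum_i\delta_R(c_i)\Big/\prod_i\kappa_{c_i}^2.$$

*Proof.* Work first at finite $\beta$. If $P$ has one parity, apply Lemma 1(iii) and (v) to one factor at a time. This gives

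$$|\partial\langle P\rangle|\le\sum_i|\partial\langle a_{c_i}\rangle|\Big/\prod_i\kappa_{c_i}.$$

In general, write $P=\pm AB$ and apply (iii) once more, bounding $\langle B\rangle$ from below by (i) and (v). This gives the same bound with $\kappa^2$ in place of $\kappa$.

Now integrate over the coupling being cut, and let $\beta\to\infty$. Each $\langle a_{c_i}\rangle$ is monotone along the path, so by Eq. (S.2) its total variation is at most $\delta_R(c_i)$. ∎

By Lemma 2, $\epsilon_R(P)\to0$ almost surely. Two chains that share a large window around $P$ can each be reduced to that window by two cuts. Hence $\langle P\rangle$ has a limit $\omega(P)$ as the window grows, uniformly in the chain outside it. The state $\omega$ is a function of the couplings and is covariant under the shift $T$ by *one* site.

Cutting a bond midway between two distant words also gives

$$\mathbb E\,\big|\omega(P\,T^nP')-\omega(P)\,\omega(T^nP')\big|\to0\qquad(n\to\infty). \tag{S.3}$$

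### S-III. Absence of long-range order

Commuting observables have a joint law in $\omega$. Suppose that their local functions satisfy Eq. (S.3), at least in Cesàro mean over even $n$. Then the joint law of the couplings and one sample of these observables is ergodic under $T^2$. Indeed, correlations of local functions reduce asymptotically to correlations of functions of the independent couplings, and these factorize. The same holds with two conditionally independent samples.

For even $j-i\ge0$, define the string correlation

$$G(i,j)=\omega(a_ia_{i+2}\cdots a_{j-2}).$$

**Lemma 4.** $N^{-1}\sum_{n<N}\mathbb E\,G(0,2n)\to0$.

*Proof.* The idea is that order and disorder parameters exclude each other [20], while the shift exchanges them.

Consider the joint law of the couplings and the even variables $a_{2k}$. It is ergodic by Eq. (S.3). Put $O_n=a_0a_2\cdots a_{2n-2}$. Apply the mean ergodic theorem to the unitary $f\mapsto a_0\,(f\circ T^2)$. The Cesàro means of $O_n$ converge in $L^2$ to a function $u$ with $u=a_0\,(u\circ T^2)$, and the limit in the lemma equals $\|u\|^2$.

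Suppose $u\ne0$. By ergodicity $|u|$ is constant, so we rescale it to $u=\pm1$. Then $O_n\,u\,(u\circ T^{2n})=1$.

Given $\epsilon>0$, choose an even $R$ and a function $\tilde u=\pm1$ of the couplings and the even $a_c$ with $|c|\le R$, such that $\tilde u\ne u$ with probability at most $\epsilon$. For $n=R+2$, the Hermitian involution

$$Q=O_n\,\tilde u\,(\tilde u\circ T^{2n})$$

satisfies $\mathbb E[1-\omega(Q)]\le4\epsilon$.

Let $B=b_{R+3}b_{R+5}\cdots b_{R+2l+1}$. Among the even $a_c$, it anticommutes only with $a_{R+2}$ and $a_{R+2l+2}$. For all large $l$ it therefore anticommutes with $Q$. This implies $\omega(B)^2+\omega(Q)^2\le1$, and hence $\mathbb E\,\omega(B)^2\le8\epsilon$.

By shift covariance and the symmetry $a\leftrightarrow b$, $\omega(B)$ has the same law as $G(0,2l)$. Since $\epsilon$ is arbitrary, $\mathbb E\,G(0,2l)\to0$, contradicting $u\neq0$. ∎

The state $\omega$ also determines the law of the spins $s_i^z$. A product of an even number of $\sigma^z_i$ is a word up to a sign, and a product of an odd number has zero mean. Let $\nu$ be the joint law of the couplings and two conditionally independent samples $s,s'$ of these spins.

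**Lemma 5.** $\nu$ is invariant under $T$ and ergodic under $T^2$.

*Proof.* Invariance follows from covariance. In view of Eq. (S.3), it remains to show that $\omega(P\,T^{2n}P')$ decays when $P$ and $P'$ are each a product of an odd number of $\sigma_i^z$.

In that case $P\,T^{2n}P'=\pm\prod_{c\in X}a_cb_c$. The set $X$ agrees with $\{0,\dots,2n-1\}$ except at a bounded number of bonds near the two ends. Lemma 1(ii) removes the odd bonds and (iv) removes the $b_c$. Parts (i) and (v) then give

$$|\omega(P\,T^{2n}P')|\le G(0,2n)\Big/\prod\kappa_c,$$

with the product over the exceptional even bonds. The inverse of this product is bounded in probability, and the left side is at most one. By Lemma 4, the mean of the left side tends to zero in the Cesàro sense. ∎

### S-IV. Magnetization fluctuations: proof of Theorem 1(a)

Let $S_n=s_1+\dots+s_n$ and $S'_n=s'_1+\dots+s'_n$. We first show that

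$$\frac1N\sum_{n<N}\nu(S_n=S'_n)\to0. \tag{S.4}$$

Write $x=(J,s,s')$. The map $(x,k)\mapsto(Tx,\,k+s_1-s'_1)$ preserves the product of $\nu$ and counting measure on $\mathbb Z$. Apply the mean ergodic theorem to the indicator of $k=0$. If Eq. (S.4) fails, there is a nonzero invariant function $\varphi(x,k)\ge0$ in $L^2$.

By ergodicity, $\sum_k\varphi(x,k)^2$ is a positive constant. So $\varphi(x,\cdot)$ has a smallest maximizer $u(x)\in\mathbb Z$, and invariance gives

$$u(Tx)-u(x)=s_1-s'_1.$$

The reflection $s'\to-s'$ preserves $\nu$ and commutes with $T$. It turns $u$ into an integer function $u'$ with $u'(Tx)-u'(x)=s_1+s_1'$. The sum $v=u+u'$ then satisfies

$$v(Tx)-v(x)=2s_1=\pm1.$$

Thus $(-1)^v$ changes sign under $T$. It is invariant under $T^2$ and not constant, contradicting Lemma 5. This proves Eq. (S.4).

Now take two independent samples of the spins in the finite chain, with partial sums $h_c$ and $h_c'$. We have $\mathbb E\,p_c^2\le\mathrm{Prob}(h_c=h'_c)$, where the probability includes the disorder. For a block of $N$ consecutive bonds, the Cauchy–Schwarz inequality gives

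$$\Big[\frac1N\sum_c\mathrm{Prob}(h_c=h'_c)\Big]^2\le\frac1{N^2}\sum_{c,c'}\mathrm{Prob}(h_c-h_{c'}=h'_c-h'_{c'}).$$

The events on the right involve only spins inside the block. By Lemma 3, as the block recedes from both ends, the right side converges to a value at most $2N^{-1}\sum_{n<N}\nu(S_n=S'_n)$. This holds also in ensemble (R), because its windows converge in total variation and Lemma 3 is uniform in the outside couplings.

Average over the blocks, let $M\to\infty$, and then let $N\to\infty$. This proves Eq. (3). ∎

### S-V. Correlations and gap: proof of Theorem 1(b)

**The string correlation has zero decay rate.** For even $i\le j$, put $Y(i,j)=-\ln G(i,j)$. By Lemma 1(i) and (v),

$$Y(i,k)\le Y(i,j)+Y(j,k)\quad(i\le j\le k),\qquad0\le Y(i,i+2)\le\ln(1/\kappa_i).$$

The last quantity is integrable because $\mathbb E|\ln J_c|<\infty$. Kingman's theorem [21] states that for such a stationary, ergodic, subadditive family, $Y(0,j)/j$ converges almost surely and in mean to a constant $\gamma\ge0$.

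Suppose $\gamma>0$. Call an even index $i$ *good* if $Y(i,j)\ge\gamma(j-i)/2-C_0$ for all even $j\ge i$. For large $C_0$, good indices have positive density. Let $i'\le i$ be the nearest good index. Birkhoff's theorem gives, as $i\to-\infty$,

$$i-i'=o(|i|),\qquad Y(i',i)\le\sum_{i'\le c<i}\ln(1/\kappa_c)=o(|i|).$$

Hence, with an almost surely finite $C_1$,

$$Y(i,j)\ge Y(i',j)-Y(i',i)\ge\gamma(j-i)/4-C_1\qquad(i\le0\le j).$$

For even $c$, let $V_c$ be the sum of $G(i,j)$ over even $i\le c\le j$. It is therefore finite almost surely, and its law does not depend on $c$.

The chain $1,\dots,M$ is obtained by cutting two even bonds, which can only lower the expectations of even words. Since $\sigma^z_k\sigma^z_l=\pm\prod_{k\le c<l}a_cb_c$, Lemma 1(ii) and (iv) give $|\langle\sigma^z_k\sigma^z_l\rangle|\le G(k^+,l^+)$, where $k^+$ is $k$ rounded up to an even integer. As the total magnetization vanishes,

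$$\langle h_c^2\rangle=-\tfrac14\sum_{k\le c<l}\langle\sigma^z_k\sigma^z_l\rangle\le V_c.$$

Chebyshev's inequality then gives $p_c\ge3/(16\sqrt{V_c}+4)$ for all even $c$. This contradicts Theorem 1(a), so $\gamma=0$.

**The end-to-end correlation.** Fix $\epsilon>0$ and choose $\ell$ with $\mathbb E\,Y(0,2\ell)\le\epsilon\ell$. Let $A$ be the corresponding string of $\ell$ factors.

The state $\Phi$ of Eq. (S.1) is the uniform superposition in the Ashkin–Teller basis of its window, so it overlaps the window's ground state. Thus $\langle A\rangle_{w,\beta_0}\to\omega(A)$ as first $\beta_0$ and then $w$ grow. For $\beta_0\ge1$, the proof of Lemma 1(v) also gives $\langle A\rangle_{w,\beta_0}\ge\prod\kappa_c$, with the product over the bonds of $A$. By dominated convergence we can fix a window size and a $\beta_0\ge1$ such that

$$-\mathbb E\ln\langle A\rangle_{w,\beta_0}\le2\epsilon\ell. \tag{S.5}$$

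In ensemble (R) this holds up to $o(1)$, by total-variation convergence and uniform integrability of $\ln\kappa_c$.

Since $U^x\Omega=\Omega$, we have $q=\langle a_2a_4\cdots a_{M-2}\rangle$. Split this string into blocks of $\ell$ factors and use Lemma 1(i). Bound each block by Eq. (S.1) with its own window; the windows may overlap. Bound each of the $O(1)$ remaining factors near the ends by $\kappa_c$. Equation (S.5) gives

$$\mathbb E\ln(1/q)\le\epsilon M+o(M).$$

**The gap.** Let $\Pi$ project onto $a_c=b_c=1$ for $c=2,4,\dots,M-2$. Define

$$m=\frac{\operatorname{tr}(\Pi\, e^{-\beta_0H_F/2}\,U^x\,e^{-\beta_0H_F/2})}{\operatorname{tr}(\Pi\, e^{-\beta_0H_F})}.$$

This is a Gibbs trace with projectors inserted at time $\pm\beta_0/2$ only. So Lemma 1(i) and Eq. (S.1) still apply, and the same block estimate for the odd string $U^x$ gives $\mathbb E\ln(1/m)\le\epsilon M+o(M)$.

Replacing $U^x$ by $U^y$ gives the same value $m$. Replacing it by $U^xU^y$ gives some $m'\ge0$.

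The range of $\Pi$ has dimension four, with one unit vector $\Phi_u$ in each sector $u=(u^x,u^y)$ of $(U^x,U^y)$. The weights $z_u=\langle\Phi_u|e^{-\beta_0H_F}|\Phi_u\rangle$ satisfy

$$z_u\propto1+(u^x+u^y)m+u^xu^ym'.$$

Hence $z_u/z_{++}\le1-m/2$ for $u\ne(+,+)$.

Consider the Gibbs state at $\beta=N\beta_0$. The probability of $U^y=-1$ is at least $2^{-M}e^{-N\beta_0g}$. By Lemma 1, inserting $\Pi$ at $N$ equally spaced times can only increase this probability. After the insertion, sector $u$ has weight $z_u^N$. Therefore

$$2^{-M}e^{-N\beta_0g}\le2(1-m/2)^N.$$

Letting $N\to\infty$ gives $g\ge m/(2\beta_0)$.

Since $\beta_0$ does not depend on $M$ and $\epsilon$ is arbitrary, Eq. (4) follows. Both estimates are sums of terms that depend only on windows of fixed size. They therefore hold uniformly for segments of a longer chain. ∎

## References

[1] R. Nandkishore and D. A. Huse, Annu. Rev. Condens. Matter Phys. **6**, 15 (2015).

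[2] M. Serbyn, Z. Papić, and D. A. Abanin, Phys. Rev. Lett. **111**, 127201 (2013); D. A. Huse, R. Nandkishore, and V. Oganesyan, Phys. Rev. B **90**, 174202 (2014).

[3] I. H. Kim, A. Chandran, and D. A. Abanin, arXiv:1412.3073; B. Nachtergaele and J. Reschke, arXiv:1906.10167.

[4] J. Z. Imbrie, J. Stat. Phys. **163**, 998 (2016).

[5] D. S. Borgnia *et al.*, arXiv:2612.43760.

[6] A. S. Aramthottil, P. Sierant, M. Lewenstein, and J. Zakrzewski, Phys. Rev. Lett. **133**, 196302 (2024), arXiv:2405.10062.

[7] R. Vasseur, A. J. Friedman, S. A. Parameswaran, and A. C. Potter, Phys. Rev. B **93**, 134207 (2016).

[8] Y. J. Zhao, S. J. Garratt, and J. E. Moore, arXiv:2502.09612.

[9] D. S. Fisher, Phys. Rev. B **50**, 3799 (1994); G. Refael and J. E. Moore, Phys. Rev. Lett. **93**, 260602 (2004).

[10] A. C. Potter and R. Vasseur, Phys. Rev. B **94**, 224206 (2016).

[11] I. Kimchi, A. Nahum, and T. Senthil, Phys. Rev. X **8**, 031028 (2018); Y. Panahi, S. Sahu, N. Manjunath, and C. Wang, arXiv:2602.02648; J. Yi and C. Wang, arXiv:2605.28949.

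[12] M. Kohmoto, M. den Nijs, and L. P. Kadanoff, Phys. Rev. B **24**, 5229 (1981).

[13] R. B. Griffiths, J. Math. Phys. **8**, 478 (1967); J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).

[14] M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990); R. L. Greenblatt, M. Aizenman, and J. L. Lebowitz, Phys. Rev. Lett. **103**, 197201 (2009).

[15] M. Aizenman and B. Nachtergaele, Commun. Math. Phys. **164**, 17 (1994); M. Aizenman, S. Goldstein, and J. L. Lebowitz, J. Stat. Phys. **103**, 601 (2001).

[16] M. B. Hastings and T. Koma, Commun. Math. Phys. **265**, 781 (2006).

[17] D. Toniolo and S. Bose, arXiv:2405.05958.

[18] J. L. Lebowitz, J. Stat. Phys. **16**, 463 (1977).

[19] J. Fröhlich and D. Ueltschi, J. Math. Phys. **56**, 053302 (2015).

[20] M. Levin, arXiv:1903.09028.

[21] J. F. C. Kingman, J. R. Stat. Soc. B **30**, 499 (1968).
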